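\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[The Nearby Fundamental Group from One Connection]
{The Mixed Hodge Structure on the Nearby Fundamental Group from One Flat Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kaenders' theorem that iterated integrals on the
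central fiber of a degenerating family of curves define a nilpotent orbit of
integral mixed Hodge structures on the nearby fundamental group. The
convergence of the integrals, the $\pi_1$-de Rham theorem, the mixed Hodge
structure and the monodromy are all read off from one flat connection.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The monodromy of an irreducible plane curve singularity has finite order on the
homology of the Milnor fiber \cite{Le}, but it can have infinite order on the
fundamental group \cite{AC1}. One therefore wants to extend Steenbrink's mixed
Hodge structure (MHS) on the vanishing cohomology \cite{St} to the fundamental
group.

For algebraic varieties, a MHS on the fundamental group was constructed by Morgan
\cite{Mo} and Hain \cite{H1,H2}. Hain also obtained limits of these structures
over $\Q$, by means of mixed Hodge complexes and the bar construction
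\cite[II]{H1}. Milnor fibers were treated by Kaenders \cite{K}. He describes
their fundamental group by paths in the central fiber of a semistable model, and
he integrates the elements of a differential graded algebra (dga) $A^\bullet$
along these paths. His main theorem says that the resulting iterated integrals
are well defined, that they form the dual of the truncated group ring, and that
they make it a nilpotent orbit of $\Z$-MHSs
\cite[Theorems 3.9, 3.12, 3.15, 3.16, 4.1]{K}.

The proof in \cite{K} is the only one we know. It begins with a separate theory
of line integrals. It then builds a second dga with logarithmic coefficients at
each double point, proves convergence there by induction on the length, and
gives further arguments for homotopy invariance and for the monodromy.

We prove the same statement, Theorem \ref{main} below, without these steps. There
are two simplifications.

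The first concerns the double points. There a flat connection with coefficients
in $A^1$ is an ordinary flat connection on $[0,1]\times\C^2$, so its transport
around a rectangle is trivial. This gives the identity
\[
e^{vR}\,G(v+w)\,e^{-wR'}=G(0),
\]
where $G$ is the transport along $[0,1]$ and $R,R'$ are the residues on the two
branches. It cancels the divergences in all lengths at once. Homotopy invariance
and the nilpotent orbit follow from it as well.

The second is global. A spanning tree of the dual graph gives generators of the
fundamental group (Section \ref{s:group}) and closed forms (Section
\ref{s:forms}) whose period matrix is block triangular. We extend these forms to
one flat connection compatible with the Hodge and weight filtrations. Its
transport identifies the truncated group ring with a truncated free algebra in
which both filtrations are spanned by monomials. This also shows that the weight
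filtration is rational in every length, a point left implicit in \cite{K}.

The theorem is stated in Section \ref{s:integrals} and proved in Section
\ref{s:connection}. We use only van Kampen's theorem, linear differential
equations and the classical theory of compact Riemann surfaces. Two routine
proofs are placed in appendices to their sections.

Several ingredients are known. Formal connections and Lemma \ref{chen} are due to
Chen \cite{C1,C2}. Kaenders already uses such connections, without filtrations,
to pass from local to global statements. The variables $v,w$ and the closed case
of the form \eqref{ext} are also his. The normalization of solutions at a
puncture is the one underlying Deligne's tangential base points
\cite[\S15]{De}; see \cite[\S4]{H3}. Hain \cite{H3} describes the MHS for
$\mathbb{P}^1\setminus\{0,1,\infty\}$ by transport into a free algebra, and
connections of this kind on a smooth curve of any genus appear in \cite{DHS}.
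Generators adapted to the dual graph are used in the $\ell$-adic theory
\cite{AMO,BD}, and a triangularity argument gives the $\pi_1$-de Rham theorem for
graphs in \cite{CK}. The final induction on extensions of MHSs is the usual one
\cite{GS,H2,K}.

\section{The Nearby Fundamental Group}\label{s:group}

\subsection{The Setting}\label{setting}

Let $h:(Z,D^+)\to(\Delta,0)$ be a degenerating family of Riemann surfaces with
smooth total space, as in \cite[1.1]{K}. Its central fiber $Z_0=\bigcup D_i$ is a
connected reduced divisor with normal crossings and smooth components. The
components $D_0,\dots,D_{r-1}$, where $r\ge1$, are disjoint disks. The others are
compact, with union $D^+$. Each disk $D_i$ meets $D^+$ in one point $p_i$. We write
$P_i$ for the set of double points on $D_i$, and $D_i^*=D_i\setminus P_i$. A
double point $e\in D_k\cap D_l$, $k<l$, is regarded as an edge from $D_k$ to $D_l$
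in the dual graph $\Gamma$.

Fix nonzero vectors $\vec v\in T_0\Delta$ and $\vec w\in T_{p_0}D_0$. Choose a
coordinate $t$ on $\Delta$ with $\partial_t=\vec v$. At each double point choose
coordinates $(x,y)$ with $t\circ h=xy$, where $x$ is a coordinate on $D_k$ and $y$ on
$D_l$. At $p_0$ we require $\partial_x=\vec w$. Such coordinates are called
\emph{adapted}. We replace each of the $r$ disks by the whole $x$-plane.

\subsection{Paths over a Tangent Vector}

A piecewise smooth path $\gamma$ in $Z_0$ is a \emph{path over $\vec v$} if, at each
interior time $\tau$ at which it meets a double point, the vectors
$-\dot\gamma(\tau-)$ and $\dot\gamma(\tau+)$ are nonzero and
\begin{itemize}
\item either are equal (a \emph{bounce}),
\item or are $c\,\partial_x$ and $c^{-1}\partial_y$, in some order (a \emph{crossing}).
\end{itemize}
Let $\sigma(\tau)=1-\tau$ be the segment from $1$ to $0$ in $D_0$. A loop $\gamma$ in
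$D^+$ at $p_0$ is \emph{based at $\vec w$} if $\hat\gamma=\sigma\gamma\sigma^{-1}$ is
a path over $\vec v$.

Take the real oriented blow-up of every $D_i$ at $P_i$, and glue the two circles
over each double point by the rule $\arg x+\arg y=0$. The result is A'Campo's
model $Y$ of the regular fiber \cite{AC2}. Paths over $\vec v$ lift to $Y$. A
\emph{nearby homotopy} is a family of paths over $\vec v$ whose lifts form a
homotopy.\footnote{The definition in \cite{K} mentions only continuity in $Z_0$,
but continuity of the lifts is used in the proof of Theorem 1.5 there. It is
needed, since otherwise a circle around a double point could be shrunk to a
bounce.} The \emph{nearby fundamental group} $\pi_1=\pi_1(Z_{\vec v},\vec w)$
consists of the nearby homotopy classes of loops based at $\vec w$. Let
$J=J_{\vec v,\vec w}$ be the augmentation ideal of $\Z\pi_1$.

\begin{lemma}\label{lift}
The map $\gamma\mapsto\hat\gamma$ induces an isomorphism
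$\pi_1\cong\pi_1(Y,\sigma(0))$.
\end{lemma}

The proof is in Appendix \ref{app1}.

\subsection{Generators}\label{generators}

Fix a spanning tree of $\Gamma$ with root $D_0$. The \emph{stem} of a compact
component is the first edge on its way to the root. A double point is \emph{free}
if it is not a stem. So the free double points are the edges outside the tree and
$p_1,\dots,p_{r-1}$.

On each component choose a base point and a standard system of handle loops and
of arcs to the punctures. Joining the arcs embeds $\Gamma$ in $Y$. We move all
base points to $\sigma(0)$ along the tree. Let $g_1,\dots,g_b\in\pi_1$ be the
following loops, with \emph{weights} $m_j$:
\begin{itemize}
\item weight $0$: for each edge outside the tree, the cycle that it closes in
$\Gamma$;
\item weight $1$: the handle loops of the compact components;
\item weight $2$: for each free double point, the positive circle around $x=0$.
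\end{itemize}

These loops generate $\pi_1$. Indeed, by van Kampen's theorem $\pi_1$ is
generated by the loops of weight $0$ and the groups $\pi_1(D_i^*)$ with $D_i$
compact. Such a group is generated by its handle loops and the circles around
its punctures other than the stem. At a free puncture this circle is a generator
of weight $2$, up to inversion and conjugation by a generator of weight $0$. Any
other puncture is the stem of a component $D_{i'}$ farther from the root, and its
circle lies in $\pi_1(D_{i'}^*)$. The claim follows by induction from the leaves.

\subsection{Moving the Tangent Vectors}\label{moving}

Let $\lambda,\mu\in\C^*$, with chosen logarithms. Put $\ell_e=\log\lambda$ for
$e\ne p_0$ and $\ell_{p_0}=\log\lambda-\log\mu$. If we replace $y$ by
$e^{-\ell_e}y$ at every double point, and $x$ by $x/\mu$ at $p_0$, we obtain
coordinates adapted to $(\lambda\vec v,\mu\vec w)$.

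Let $\phi$ be the time-one flow of a vector field supported in the $y$-disks and
given by $\dot y=\ell_ey$ near each $e$, cut off by a fixed bump function. Then
$\gamma\mapsto\phi\gamma$ is an isomorphism
$\pi_1(Z_{\vec v},\vec w)\to\pi_1(Z_{\lambda\vec v},\mu\vec w)$, and $\phi\gamma$
depends continuously on $(\log\lambda,\log\mu)$. Any other continuous family of
loops over the moving vectors becomes a nearby homotopy when $\phi^{-1}$ is
applied. So the nearby fundamental groups form a local system, with parallel
transport $\gamma\mapsto\phi\gamma$.

\subsection{Appendix}\label{app1}

\begin{proof}[Proof of Lemma \ref{lift}]
Consider the paths over $\vec v$ in $D^+$ whose end points are not double points.
Their nearby homotopy classes form a groupoid $\Pi$, since a path
$\delta\delta^{-1}$ shrinks through paths of the same shape.

Near a passage through a double point, the coordinates of
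$\gamma(\tau\pm\varepsilon)$ are $\varepsilon\exp\psi_\pm(\varepsilon)$ with
$\psi_\pm$ smooth. We can take $\psi_+(0)=\psi_-(0)$ at a bounce and
$\psi_+(0)=-\psi_-(0)$ at a crossing. Multiply both $\psi_\pm$ by
$1-\kappa\chi(\varepsilon)$, where $\chi$ is a bump function equal to $1$ near $0$
and $\kappa$ runs from $0$ to $1$. This is a nearby homotopy. It turns a bounce
into a path $\delta\delta^{-1}$, and a crossing into the standard crossing
$\delta_e^{\pm1}$ along the positive real axes. Hence $\Pi$ is generated by the
$\delta_e$ and the fundamental groupoids of the $D_i^*$.

The rotations $(x,y)\mapsto(e^{i\theta}x,e^{-i\theta}y)$ show that $\delta_e$
conjugates the positive circle around $x=0$ into the negative circle around
$y=0$. By van Kampen's theorem, these generators and relations present the
fundamental groupoid, on the same objects, of the part of $Y$ over $D^+$. So
lifting identifies $\Pi$ with this groupoid. That part is a deformation retract
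of $Y$. Finally, the same straightening at the two ends of a based loop
identifies $\pi_1$ with a vertex group of $\Pi$.
\end{proof}

\section{Differential Forms on the Central Fiber}\label{s:forms}

\subsection{The Differential Graded Algebra}

For compact $D_i$, let $E_i$ be the $C^\infty$ logarithmic de Rham complex of
$(D_i,P_i)$. Near a puncture $z=0$ its elements have the form
\[
f,\qquad f\,\frac{dz}{z}+g\,d\bar z,\qquad f\,\frac{dz}{z}\wedge d\bar z,
\]
with $f,g$ smooth. The residue of the $1$-form is $f(0)$. For $i<r$, let
$E_i=\C\oplus\C\,dx/x$. For a double point $e$, let
\[
E_e=\C[\xi,u]\otimes{\textstyle\bigwedge}(d\xi,dv,dw),\qquad du=dv+dw.
\]
In \cite{K} the symbols $u,dv,dw$ are also written $\log t$, $dx/x$, $dy/y$.

The dga $A^\bullet$ consists of the families
$\varphi=(\varphi^{(i)},\varphi^{(e)})\in\bigoplus E_i\oplus\bigoplus E_e$ for which
the restrictions of $\varphi^{(e)}$ to $\xi=0$ and to $\xi=1$ are, respectively,
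\begin{itemize}
\item in degree $0$, the values $\varphi^{(k)}(e)$ and $\varphi^{(l)}(e)$;
\item in degree $1$, the forms $R_e\,dv$ and $R_e'\,dw$, where $R_e$ and $R_e'$ are
the residues at $e$ of $\varphi^{(k)}$ and $\varphi^{(l)}$;
\item in higher degrees, both zero.
\end{itemize}
The augmentation is $a(f)=f^{(0)}\in\C$. The pair $(A^\bullet,a)$ does not depend on
$\vec v$, $\vec w$ or the coordinates.

\subsection{The Hodge and the Weight Filtration}

The \emph{level} of a monomial of $E_e$ is its total degree in $u,dv,dw$. Let
$F^qE_e$ be spanned by the monomials of level $\ge q$, and $W_mE_e$ by those of
level $\le m/2$. On $E_i$, let $F^0$ be everything, let $F^1$ consist of the forms
of types $(1,0)$ and $(1,1)$, and let $F^2=0$. An $n$-form in $E_i$ has weight $n$ if
it is smooth and weight $n+1$ otherwise, and $W_m$ is spanned by the forms of
weight $\le m$.

Our $W_mA^n$ is the space $W_{m-n}A^n$ of \cite{K}. This absorbs the shift made
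there on passing to cohomology or to tensors. We put
$A(q,m)=F^qA^\bullet\cap W_mA^\bullet$. Then
\begin{equation}\label{mult}
A(q,m)\wedge A(q',m')\subset A(q+q',m+m').
\end{equation}

\subsection{Closed Forms and Primitives}

We need three elementary facts.

\smallskip\noindent{\bf (a)}
Let $K\subset A^\bullet$ consist of the elements with all $\varphi^{(i)}=0$. It is a
sum, over the double points, of copies of the complex
\[
\big(\xi(1-\xi)\C[\xi]\to\C[\xi]d\xi\big)\otimes\big(\C[u]\to\C[u]du\big)
\otimes{\textstyle\bigwedge}(dv).
\]
Thus the complex $K$ is graded by the level. Its cohomology has as a basis the
forms $d\xi_e$, of level $0$, and $d\xi_e\wedge dv$, of level $1$.

\smallskip\noindent{\bf (b)}
A family $\eta=(\eta^{(i)})$ of $1$-forms extends to an element $\tilde\eta\in A^1$ by
\begin{equation}\label{ext}
\tilde\eta^{(e)}=R_e(1-\xi)\,dv+R_e'(\xi\,dw+u\,d\xi).
\end{equation}
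We have $d\tilde\eta^{(e)}=-(R_e+R_e')\,d\xi\wedge dv$. If $\eta$ has type $(1,0)$,
then $\tilde\eta\in A(1,2)$.

\smallskip\noindent{\bf (c)}
There is a family $\eta$ of meromorphic forms $\eta^{(i)}\in E_i^1$ with prescribed
$R_e+R_e'$ for all $e$ and prescribed $R_e$ for all free $e$. These data determine
all its residues. To see this, work from the leaves to the root. On reaching a
compact component we know all its residues except the one at the stem. A form
with simple poles and given residues exists exactly when their sum is zero, and
this fixes the last residue. On the disks there is no condition.

\smallskip
We now define closed forms $\omega_j\in A^1(q_j,m_j)$ as follows:
\begin{itemize}
\item $(q_j,m_j)=(0,0)$: the forms $d\xi_e$, for $e$ outside the tree;
\item $(q_j,m_j)=(1,1)$, resp.\ $(0,1)$: a basis of the holomorphic, resp.\
antiholomorphic, $1$-forms on each compact $D_i$, extended by zero;
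\item $(q_j,m_j)=(1,2)$: for each free $e$, a form $\tilde\eta$ given by (c), with
$R+R'=0$ everywhere, $R_e=1$, and $R=0$ at the other free double points.
\end{itemize}
In each weight there are as many forms as generators in \ref{generators}. We number
them so that $\omega_j$ and $g_j$ have the same weight $m_j$.

\begin{proposition}\label{prim}\leavevmode
\begin{enumerate}
\item The classes of $\omega_1,\dots,\omega_b$ form a basis of $H^1(A^\bullet)$. Every
closed $\varphi\in A^1(q,m)$ can be written as $\sum c_j\omega_j+df$, where
$f\in A^0(q,m)$, $a(f)=0$, and only indices with $q_j\ge q$ and $m_j\le m$ occur.
\item Every closed $\varphi\in A^2(q,m)$ lies in $dA^1(q,m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf ad (i).} We reduce $\varphi$ to zero by subtracting terms of the allowed kind.

The $(0,1)$-parts of the $\varphi^{(i)}$ vanish unless $q\le0$ and $m\ge1$. In that
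case write them as $\bar\alpha_i+\bar\partial f_i$, with $\alpha_i$ holomorphic, $f_i$
smooth, and both zero on the disks. Extend $(f_i)$ to $f\in A^0(0,0)$ by affine
functions of $\xi$, and subtract $df+\sum\bar\alpha_i$.

Now $\eta=(\varphi^{(i)})$ is closed of type $(1,0)$, hence meromorphic. Since
$\varphi-\tilde\eta\in K$, the form $d\tilde\eta$ is exact in $K$. By (a) and (b), all
$R_e+R_e'$ vanish. Nonzero residues can occur only if $q\le1$ and $m\ge2$.
Subtracting forms $\omega_j$ of weight $2$ removes the residues at the free double
points, and hence all residues by (c). The remaining $\varphi^{(i)}$ are holomorphic,
and they vanish unless $q\le1$ and $m\ge1$. We subtract them too.

Now $\varphi\in K$. By (a), $\varphi=\sum c_e\,d\xi_e+df$, where $f\in K\cap A(q,m)$ and
the $c_e$ vanish unless $q\le0\le m$. To remove the terms on the tree, subtract the
differential of a function that is zero on $D_0$, constant on each component and
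affine on each edge.

It remains to prove independence. Suppose that $\sum c_j\omega_j=df$. Residues and
periods on the $D_i$ show that only forms of weight $0$ occur. Then $f$ is constant on
each component and along the tree. So it has the same value at both ends of every
edge, and all $c_j$ vanish.

{\bf ad (ii).} If $q\ge2$ or $m\le1$, then $\varphi$ lies in $K$ and has no term of
level $1$, so (a) applies. Otherwise $A(1,2)\subset A(q,m)$. For compact $D_i$ we have
$H^1(D_i,\Omega^1(P_i))=0$ by Serre duality, since $P_i\neq\emptyset$. By Dolbeault's
theorem, $\varphi^{(i)}=d\eta^{(i)}$ for a family $\eta$ of type $(1,0)$. Then
$\varphi-d\tilde\eta\in K\cap A(q,m)$. By (a) it is congruent, modulo $dA^1(q,m)$, to a
combination of the forms $d\xi_e\wedge dv$. By (b) and (c), every such combination lies
in $dA^1(1,2)$.
\end{proof}

\section{Iterated Integrals on the Nearby Fundamental Group}\label{s:integrals}

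\subsection{Review of the Reduced Bar Construction}

We write tensors as words $[\varphi_1|\cdots|\varphi_n]$ with letters in
$A^+=\bigoplus_{k>0}A^k$. Let $\cT_s=\bigoplus_{n=0}^s(A^1)^{\otimes n}$. Let $\cR$ be
the span of the \emph{relations}
\begin{equation}\label{rel}
[\cdots|\varphi|df|\psi|\cdots]-[\cdots|\varphi|f\psi|\cdots]
+[\cdots|f\varphi|\psi|\cdots],\qquad f\in A^0,\ a(f)=0.
\end{equation}
If $df$ is the first or the last letter, a term in which $f$ would multiply the
missing neighbor is omitted. The three terms have the same number of letters of
degree $>1$. So an element of $\cT_s\cap\cR$ is a combination of relations with letters
in $A^1$. On $\cT_s$ put
\[
d_B[\varphi_1|\cdots|\varphi_n]=\sum_\nu[\cdots|d\varphi_\nu|\cdots]
+\sum_\nu[\cdots|\varphi_\nu\wedge\varphi_{\nu+1}|\cdots].
\]
By the Leibniz rule, $d_B(\cT_s\cap\cR)\subset\cR$.

An element $I\in\cT_s$ is \emph{Chen-closed} if $d_BI\in\cR$. Let $H^0B_s$ be the space
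of Chen-closed elements modulo $\cT_s\cap\cR$. Let $H^0\bar B_s$ be its part without
constant term, so that $H^0\bar B_1=H^1(A^\bullet)$. We give $\cT_s$ the tensor product
filtrations. By definition, $F^qH^0B_s$ and $W_mH^0B_s$ are the images of
$F^q\cap\ker d_B$ and $W_m\cap\ker d_B$.

\begin{lemma}[Chen \cite{C1}]\label{chen}
If an element of $\cR$ has length $\le n$, then its part of length $n$ vanishes in
$(A^+/dA^0)^{\otimes n}$.
\end{lemma}

A proof is included in Appendix \ref{app3}.

\subsection{Definition of the Integrals}

Let $\gamma$ be a path over $\vec v$ whose end points are not double points. For small
$\varepsilon>0$ we form a broken path. Delete the interval
$(\tau-\varepsilon,\tau+\varepsilon)$ around each passage through a double point. At a
crossing, let $x_\varepsilon$ and $y_\varepsilon$ be the coordinates of the two loose
ends, and insert the segment $0\le\xi\le1$, with its end $\xi=0$ on the side of $x$. On
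this segment set $dv=dw=0$ and
\begin{equation}\label{u}
u=\log(x_\varepsilon y_\varepsilon)=2\log\varepsilon+O(\varepsilon),
\end{equation}
using the principal branch.

Put the pieces one after another on an interval. Then each $\varphi\in A^\bullet$ pulls
back to a piecewise smooth form $\varphi^\varepsilon$ on it, and we set
\[
\int_\gamma^\varepsilon[\varphi_1|\cdots|\varphi_n]
=\int_{\tau_1<\cdots<\tau_n}\varphi_1^\varepsilon(\tau_1)\cdots\varphi_n^\varepsilon(\tau_n).
\]
For a loop $\gamma$ based at $\vec w$ we use $\hat\gamma$. These are the
$\varepsilon$-iterated integrals of \cite[3.2]{K}.

\subsection{The Main Theorem}

Let $N$ be the derivation of $A^\bullet$ that is $-\partial/\partial u$ on every $E_e$
and zero on every $E_i$. Let $M$ be defined in the same way, using only $e=p_0$. These
derivations commute with each other and with $d$, and they map $A^0$ into $\ker a$. So
they act on $H^0B_s$ by the Leibniz rule. They map $F^q$ to $F^{q-1}$ and $W_m$ to
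$W_{m-2}$.

\begin{theorem}[Kaenders]\label{main}
Let $s\ge1$.
\begin{enumerate}
\item For Chen-closed $I\in\cT_s$ and a loop $\gamma$ based at $\vec w$, the limit
$\int_\gamma I=\lim_{\varepsilon\to0}\int_\gamma^\varepsilon I$ exists. It is independent
of the adapted coordinates and depends only on the class of $\gamma$ in $\pi_1$. It
vanishes for $I\in\cR$.
\item Integration is an isomorphism
$H^0B_s\to\Hom_\Z(\Z\pi_1/J^{s+1},\C)$.
\item The filtrations $W_\bullet$ and $F^\bullet$ define $\Z$-MHSs on
$(\Z\pi_1/J^{s+1})^*$ and $(J/J^{s+1})^*$, and
\begin{equation}\label{ses}
0\to(J/J^s)^*\to(J/J^{s+1})^*\to H^1(A^\bullet)^{\otimes s}\to0
\end{equation}
is an exact sequence of $\Z$-MHSs.
\item These MHSs form a nilpotent orbit: inside $H^0\bar B_s$,
\[
\big(J_{\lambda\vec v,\mu\vec w}/J_{\lambda\vec v,\mu\vec w}^{s+1}\big)^*_\Z
=\lambda^{-N}\mu^{M}\big(J_{\vec v,\vec w}/J_{\vec v,\vec w}^{s+1}\big)^*_\Z .
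\]
The monodromies in $\vec v$ and in $\vec w$ are $e^{-2\pi iN}$ and $e^{2\pi iM}$.
\end{enumerate}
\end{theorem}

\subsection{Appendix}\label{app3}

\begin{proof}[Proof of Lemma \ref{chen}]
Write $A^+=dA^0\oplus C$. It suffices to find a linear map $\rho$ on tensors that kills
$\cR$ and sends each word of length $n$ to its projection to $C^{\otimes n}$ plus shorter
words. We define $\rho$ by induction on the length, on words whose letters lie in $C$ or
in $dA^0$. If no letter is exact, $\rho$ fixes the word. An exact letter is $df$ for a
unique $f\in\ker a$. If there is one, we eliminate it by \eqref{rel} and apply $\rho$ to
the result.

We must check that the choice of the exact letter does not matter. For two letters that
are not adjacent, both choices give, by induction, the value of $\rho$ on the result of
eliminating both. For $[\cdots|\varphi|df|dg|\psi|\cdots]$ the two eliminations differ by
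\[
[\cdots|\varphi|d(fg)|\psi|\cdots]-[\cdots|f\varphi|dg|\psi|\cdots]
-[\cdots|\varphi|df|g\psi|\cdots].
\]
This is the signed sum of the three relations with these leading terms, because their
other terms cancel. By induction $\rho$ kills it.
\end{proof}

\section{A Formal Connection and its Transport}\label{s:connection}

\subsection{The Connection}

For a multi-index $\bj=(j_1,\dots,j_n)$ with entries in $\{1,\dots,b\}$, put $|\bj|=n$,
$q_\bj=\sum q_{j_\nu}$ and $m_\bj=\sum m_{j_\nu}$. Starting from the $\omega_j$, choose
recursively forms
\[
\omega_\bj\in A^1(q_\bj,m_\bj)\qquad\text{with}\qquad
d\omega_\bj=-\sum_{\nu=1}^{n-1}\omega_{j_1\dots j_\nu}\wedge\omega_{j_{\nu+1}\dots j_n}.
\]
The right side is closed, since each triple product occurs twice in its differential,
with opposite signs. So the choice is possible by \eqref{mult} and Proposition
\ref{prim}(ii).

Let $S$ be the free associative algebra $\C\langle X_1,\dots,X_b\rangle$ modulo the
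monomials of length $>s$. Let $\m=(X_1,\dots,X_b)$ and $X_\bj=X_{j_1}\cdots X_{j_n}$. Then
\[
\omega=\sum_\bj\omega_\bj X_\bj\in A^1\otimes\m
\]
is flat, that is, $d\omega+\omega\wedge\omega=0$. Define $I_\bj\in\cT_s$ for $|\bj|\le s$ by
\[
\sum_\bj I_\bj X_\bj=1+[\omega]+[\omega|\omega]+\cdots .
\]
Flatness gives $d_BI_\bj=0$. Moreover $I_\bj\in F^{q_\bj}\cap W_{m_\bj}$, and $I_\bj$ equals
$[\omega_{j_1}|\cdots|\omega_{j_n}]$ plus shorter words.

\begin{proposition}\label{span}
The $I_\bj$ span $H^0B_s$. Those with $q_\bj\ge q$ span $F^qH^0B_s$, and those with
$m_\bj\le m$ span $W_mH^0B_s$.
\end{proposition}

\begin{proof}
Let $I\in F^q\cT_s$ be Chen-closed of length $\le n$. We show by induction on $n$ that $I$
is congruent modulo $\cR$ to a combination of the $I_\bj$ with $q_\bj\ge q$. The case $n=0$
is trivial. Taking $q=0$ gives the first assertion, and the argument for $W$ is the same.

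Let $L\subset A^1$ be a finite-dimensional space that contains the $\omega_j$ and the
letters of $I$. By Proposition \ref{prim}(i), the space of closed forms in $L$ is the
filtered direct sum of $L\cap dA^0$ and the lines $\C\omega_j$. Hence $L$ has a basis that
splits $F$ and consists of exact forms, the $\omega_j$, and forms with linearly independent
differentials. When we expand $I$ in this basis, every word that occurs lies in $F^q$.

By Proposition \ref{prim}(i) and \eqref{mult}, the relations replace the words of length
$n$ that contain an exact letter by shorter words in $F^q$. So assume that there are none.
Apply Lemma \ref{chen} to $d_BI$. It shows that the part of $I$ of length $n$ is killed by
applying $d$ in any one position. Thus this part is
$\sum c_\bj[\omega_{j_1}|\cdots|\omega_{j_n}]$, with $q_\bj\ge q$ in each term. Now
$I-\sum c_\bj I_\bj$ has length $<n$.
\end{proof}

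\subsection{Well-Definedness}

\begin{lemma}\label{small}
For $I\in\cT_s$ and $\gamma$ based at $\vec w$, a change of adapted coordinates changes
$\int_\gamma^\varepsilon I$ by $o(1)$. If $I\in\cR$, then $\int_\gamma^\varepsilon I=o(1)$.
\end{lemma}

\begin{proof}
For $\varphi\in A^1$, the $L^1$-norm of $\varphi^\varepsilon$ is $O(|\log\varepsilon|^c)$ for
some $c$. An iterated integral is bounded by the product of the $L^1$-norms of its letters.
A change of coordinates affects only the values \eqref{u}, and it changes them by
$O(\varepsilon)$. So it changes the integral by $O(\varepsilon|\log\varepsilon|^{c'})$.

If $a(f)=0$, then $f^\varepsilon$ vanishes at both ends of the interval. By the definition
of $A^0$, its finitely many jumps are $O(\varepsilon)$. Hence
\[
\int_{\tau}^{\tau'}(df)^\varepsilon=f^\varepsilon(\tau')-f^\varepsilon(\tau)+O(\varepsilon).
\]
Integrate first over the variable that belongs to $df$. This shows that the integral of
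\eqref{rel} is $O(\varepsilon|\log\varepsilon|^{c'})$.
\end{proof}

Put $T_\varepsilon(\gamma)=\sum_\bj\big(\int_\gamma^\varepsilon I_\bj\big)X_\bj\in1+\m$. This is
the ordinary transport of the equation $dU=U\omega$ along the broken path. It is therefore
multiplicative in $\gamma$.

\begin{proposition}\label{transport}
The limit $T(\gamma)=\lim_{\varepsilon\to0}T_\varepsilon(\gamma)$ exists and depends only on
the homotopy class of the lift of $\gamma$ to $Y$. The transport around a small positive
circle about $x=0$ is conjugate to $e^{2\pi iR}$, where $R$ is the residue of $\omega$ there.
\end{proposition}

\begin{proof}
Fix a double point $e$, and let $R,R'\in\m$ be the two residues of $\omega$. Setting $u=v+w$
makes $\omega^{(e)}$ a flat connection on the simply connected space $[0,1]\times\C^2$, with
coordinates $(\xi,v,w)$. It equals $R\,dv$ on the face $\xi=0$ and $R'\,dw$ on the face
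$\xi=1$. Its transport along $[0,1]\times\{(v,w)\}$ depends only on $v+w$; call it
$G(v+w)$. Comparing the two routes from $(0,0,0)$ to $(1,v,w)$ gives
\begin{equation}\label{key}
e^{vR}\,G(v+w)=G(0)\,e^{wR'}.
\end{equation}

Next put $x=e^v$ and $y=e^w$ on the two branches. All limits below are taken as
$\Re v,\Re w\to-\infty$ with bounded imaginary parts. Let $V(v)\in1+\m$ solve
$dV=V\omega^{(k)}$. Then $Ve^{-vR}$ solves the equation with coefficient
\[
e^{vR}\big(\omega^{(k)}-R\,dv\big)e^{-vR}=O\big(|v|^ce^{\Re v}\big),
\]
where the bound holds because $R$ is nilpotent. Hence $Ve^{-vR}$ has a limit in $1+\m$,
independent of $\Im v$. We normalize $V$ so that $Ve^{-vR}\to1$. Then
$V(v+2\pi i)=e^{2\pi iR}V(v)$, which proves the last assertion. In the same way we choose a
solution $V'(w)$ on $D_l$ with $V'e^{-wR'}\to1$. By \eqref{key},
\begin{equation}\label{cross}
V(v)\,G(v+w)\,V'(w)^{-1}
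=\big(Ve^{-vR}\big)\,G(0)\,\big(V'e^{-wR'}\big)^{-1}\longrightarrow G(0).
\end{equation}
The normalization also gives
\begin{equation}\label{bounce}
V(v_1)V(v_2)^{-1}\longrightarrow1\qquad\text{if } v_1-v_2\to0,
\end{equation}
and likewise for $V'$.

The point $\arg x=\theta$ on the circle over $e$ has a small neighborhood in $Y$ on which
$|\Im v-\theta|<1$ and $|\Im w+\theta|<1$. There $v+w$ is the principal value of
$\log(xy)$. Set $U=V$ on the side of $x$ and $U=G(0)V'$ on the side of $y$. Let $\delta$ be
a path over $\vec v$ from $z$ to $z'$ inside this neighborhood. Applying \eqref{cross} at
its crossings and \eqref{bounce} at its bounces, we get
\[
T_\varepsilon(\delta)\longrightarrow U(z)^{-1}U(z').
\]
Away from the circles the same formula holds for any local solution $U\in1+\m$. So
$T(\gamma)$ exists, by subdivision of $\gamma$. The formula also shows that two such
functions $U$ differ on an overlap by a locally constant left factor. They therefore define
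a local system on $Y$, and $T$ is its parallel transport.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Proposition \ref{span}, $I$ is a combination of the $I_\bj$ plus an element of $\cR$.
Apply Proposition \ref{transport} and Lemma \ref{small}.
\end{proof}

\subsection{The $\pi_1$-De Rham Theorem and the Mixed Hodge Structure}

Since $T(J)\subset\m$, the transport defines a ring homomorphism $T:\Z\pi_1/J^{s+1}\to S$.
Let $S_m$ be the two-sided ideal of $S$ spanned by the $X_\bj$ with $m_\bj\ge m$. Put
$g_\bj=(g_{j_1}-1)\cdots(g_{j_n}-1)$.

\begin{proposition}\label{basis}
The $g_\bj$ with $|\bj|\le s$ form a $\Z$-basis of $\Z\pi_1/J^{s+1}$, and their images
under $T$ form a basis of $S$. The images of those with $m_\bj\ge m$ form a basis of $S_m$.
\end{proposition}

\begin{proof}
Elements of $W_0A^1$ vanish on the components, and elements of $W_1A^1$ have no residues.
Hence every $\omega^{(i)}$ has coefficients in $S_1$, and all residues of $\omega$ lie in
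$S_2$. A generator of weight $1$ is conjugate to a loop inside one $D_i^*$. A generator of
weight $2$ is conjugate to a small circle. With Proposition \ref{transport}, we get
\begin{equation}\label{weights}
T(g_j)-1\in S_{m_j}\qquad\text{for all } j.
\end{equation}

Modulo $\m^2$ we have $T(g_j)-1\equiv\sum_k\big(\int_{g_j}\omega_k\big)X_k$. By
\eqref{weights}, the matrix of these periods is block triangular. Its diagonal blocks are
the identity in weight $0$, the period matrices of the compact $D_i$ in weight $1$, and
$2\pi i$ times the identity in weight $2$. So it is invertible. Thus the $T(g_j)-1$ form a
basis of $\m/\m^2$, and the $T(g_\bj)$ form a basis of $S$.

The $g_\bj$ span $\Z\pi_1/J^{s+1}$, because the $g_j$ generate $\pi_1$ and
$g_j^{-1}\equiv\sum_{n\le s}(1-g_j)^n$. They are independent because their images are.
Finally, the $T(g_\bj)$ with $m_\bj\ge m$ lie in $S_m$ by \eqref{weights}, and their number
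is $\dim S_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
By Proposition \ref{basis}, $T$ identifies $(\Z\pi_1/J^{s+1})\otimes\C$ with $S$. Under this
identification the functionals $\int I_\bj$ form the basis dual to the $X_\bj$. As the
$I_\bj$ span $H^0B_s$, they are a basis of it, and (ii) follows. The constant $1$
contributes a summand $\Z(0)$. The other $I_\bj$ form a basis of
$H_s:=H^0\bar B_s=(J/J^{s+1})^*_\C$.

By Propositions \ref{span} and \ref{basis}, $W_m$ is the annihilator of the $g_\bj$ with
$m_\bj>m$. In particular it is defined over $\Q$.

Let $s=1$. On $\Gr^W_0H_1$ the Hodge filtration jumps only at $0$, and on $\Gr_2^WH_1$ only
at $1$. So these are Hodge structures of types $(0,0)$ and $(1,1)$. The space $\Gr_1^WH_1$
is the sum of the $H^1(D_i)$ for compact $D_i$, with the usual Hodge filtration and the
rational structure given by the handle loops. Hence $H_1$ is a MHS.

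Let $s>1$. The last map in \eqref{ses} is the transpose of the multiplication
$(J/J^2)^{\otimes s}\to J/J^{s+1}$. The sequence is exact over $\Z$ by Proposition
\ref{basis}. Since $T$ is multiplicative, this map sends $I_\bj$ to the class of
$\omega_{j_1}\otimes\cdots\otimes\omega_{j_s}$ if $|\bj|=s$, and to zero if $|\bj|<s$. These
bases split both filtrations. So \eqref{ses} stays exact after applying $\Gr^W_m$ or
$F^q\Gr^W_m$, and by conjugation also after applying $\bar F^q\Gr^W_m$. By induction, the
map
\[
F^q\Gr_m^W\oplus\bar F^{m-q+1}\Gr_m^W\longrightarrow\Gr^W_m
\]
is bijective for $H_{s-1}$ and for $H_1^{\otimes s}$. By the five lemma it is bijective for
$H_s$. This proves (iii).
\end{proof}

\subsection{Nilpotent Orbits}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
We use the notation of \ref{moving}. The operator $\lambda^N\mu^{-M}$ is the automorphism of
$(A^\bullet,a)$ that substitutes $u-\ell_e$ for $u$ in each $E_e$. It acts on words letter
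by letter. Thus $\omega'=\lambda^N\mu^{-M}\omega$ is flat. It has the same solutions $V,V'$
as $\omega$, and $G(u)$ is replaced by $G(u-\ell_e)$.

We compare the $\varepsilon$-transport of $\omega'$ along $\gamma$, formed for
$(\vec v,\vec w)$, with that of $\omega$ along $\phi\gamma$, formed for
$(\lambda\vec v,\mu\vec w)$. They agree on the two segments in $D_0$. On $D^+$ we express
both in the old coordinates. The transport along an arc between two loose ends is
$V_1^{-1}CV_2$. Here $V_1,V_2$ are the values of the normalized solutions at its ends, and
the constant $C$ does not change when the arc is deformed. So both transports are products
of the same constants, of bounce factors as in \eqref{bounce}, and of crossing factors
\[
\big(V(v)\,G(v+w-\ell_e)\,V'(w)^{-1}\big)^{\pm1}.
\]
The only difference is that for $\phi\gamma$ every value of $w$ is translated by $\ell_e$. By
\eqref{cross} and \eqref{bounce}, applied to $\omega'$, this does not change the limits.
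Therefore
\[
\int_{\phi\gamma}I=\int_\gamma\lambda^N\mu^{-M}I
\]
for all $I=I_\bj$, and hence for all $I\in H^0B_s$. So parallel transport carries the
functional $I$ to $\lambda^{-N}\mu^MI$, which gives the formula for the lattices. Taking
$(\log\lambda,\log\mu)=(2\pi i,0)$ and $(0,2\pi i)$ gives the monodromies.
\end{proof}

\section{Plane Curve Singularities}

Let $f:(\C^2,0)\to(\C,0)$ be a plane curve singularity with $r$ branches. Semistable
reduction \cite{St} produces a family as in \ref{setting}. Its regular fibers are Milnor
fibers of $f$, and its disks correspond to the branches. For each branch and each pair
$(\vec v,\vec w)$, Theorem \ref{main} thus puts a $\Z$-MHS on the truncated group ring of
the fundamental group of the Milnor fiber. By Proposition \ref{basis}, its step $W_{-m}$ is
spanned by the products $g_\bj$ with $m_\bj\ge m$.

Kaenders' invariant of $f$ is the direct sum of the dual structures over a canonical finite
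set of tangent vectors \cite[\S5]{K}. His choice of these vectors, his example, and his
comparison with the fundamental group of $Z_0$ build on Theorem \ref{main} and are not
reproved here.

\end{document}
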